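\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\title{On DP-degree-colorable multigraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernshteyn, Kostochka, and Pron proved that a connected multigraph fails to be
DP-degree-colorable exactly when each of its blocks is a complete graph or a cycle with all
edges of the same multiplicity. We give a short self-contained proof. By coloring greedily
everything except two adjacent vertices, we show that in such a multigraph every $2$-connected
induced submultigraph is regular, with degree divisible by each of its edge multiplicities.
Regularity then determines the shape of the blocks, and divisibility determines their
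multiplicities.
\end{abstract}

\section{Introduction}

All multigraphs below are finite, nonempty, and loopless; a \emph{graph} has no parallel edges.
We write $e_G(u,v)$ for the number of edges of $G$ joining $u$ and $v$, and $G[A]$ for the
submultigraph induced by $A$. Degrees count edges with multiplicity, whereas paths, cycles, and
cliques are those of the underlying simple graph. A multigraph is \emph{$2$-connected} if it has
at least three vertices and is connected with no cut vertex. Thus a block either has at most two
vertices or is $2$-connected. For $k\geq 1$, the multigraph $G^k$ is $G$ with every edge taken
$k$ times. We put $[k]\coloneqq\{1,\ldots,k\}$.

A graph $G$ is \emph{degree-choosable} if it can be properly colored from any lists in which
each vertex $v$ has at least $\deg_G(v)$ colors. Borodin and, independently, Erd\H{o}s, Rubin,
and Taylor found the following extension of Brooks' theorem.

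\begin{theo}[\cite{Bor,ERT}]\label{theo:list}
The connected graphs that are not degree-choosable are precisely those whose blocks are all
complete graphs or odd cycles.
\end{theo}

Dvo\v{r}\'ak and Postle~\cite{DP} generalized list coloring by letting the pairs of conflicting
colors vary from edge to edge. Bernshteyn, Kostochka, and Pron~\cite{BKP} named this notion
\emph{DP-coloring}, carried it over to multigraphs, and proved the counterpart of
Theorem~\ref{theo:list}, stated below as Theorem~\ref{theo:main}. Their proof first shows that
a $2$-connected obstruction is regular. It continues, in the manner of Lov\'asz~\cite{Lov}, by
precoloring two vertices with a common neighbor; finding these vertices takes a case analysis
involving the leaf blocks of $G-u$. Even cycles with two alternating multiplicities require a
further coloring argument, and cut vertices are handled by induction.

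Kim and Ozeki~\cite{KO} used this theorem to describe the uncolorable covers themselves.
Schweser~\cite{Sch} reproved both results and extended them to hypergraphs. His argument is
inductive: it compares the regularity of $G$ with that of the blocks of $G-v$ and examines the
leaf blocks of $G-v$. There are also short proofs of related statements for simple graphs. For
instance, Zaj\k{a}c~\cite{Zaj} treats DP-coloring with all lists of size at least the maximum
degree, and Kostochka, Stiebitz, and Wirth~\cite{KSW} and Crane et al.~\cite{CFLSW} reprove
Theorem~\ref{theo:list}.

This note gives a simpler proof of the full multigraph theorem. Apart from greedy coloring, the
harder direction has two steps, Lemmas~\ref{lemma:divide} and~\ref{lemma:shape}. The first is
the only coloring argument we need: it yields regularity together with a divisibility condition,
which disposes of unequal multiplicities at once. The second applies regularity to just two
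induced submultigraphs. No analysis of leaf blocks, no induction on the multigraph, and no form
of Brooks' theorem is used.

Several ingredients are borrowed. The examples, the gluing construction, the use of greedy
coloring, and the regularity statement all come from~\cite{BKP}, and the regularity of smaller
blocks is exploited in~\cite{Sch}. The complete bipartite graphs in the proof of
Lemma~\ref{lemma:divide} appear in the final descriptions of~\cite{KO,Sch}; here they are
obtained directly, before anything is known about $G$. Lemma~\ref{lemma:shape} is a relative
of Rubin's block lemma (see~\cite{ERT,Ent,CR}), and attaching a shortest path to a clique or a
cycle is a familiar device in that setting.

Section~2 contains the definitions, the basic examples, and the statement of the theorem.
Section~3 contains the proof.

\section{Definitions and the main result}

The following two definitions are those of~\cite{BKP}.

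\begin{defn}
A \emph{cover} $(L,H)$ of a multigraph $G$ consists of a graph $H$, whose vertices are called
\emph{colors}, and a partition of $V(H)$ into possibly empty cliques $L(v)$, $v\in V(G)$, called
\emph{lists}. It is required that, for all $u\neq v$, the edges of $H$ joining $L(u)$ to $L(v)$
form a union of $e_G(u,v)$ possibly empty matchings. An \emph{$(L,H)$-coloring} is an independent
set of $H$ with $|V(G)|$ elements, that is, with one element in each list.
\end{defn}

In particular, a color in $L(u)$ has at most $e_G(u,v)$ neighbors in $L(v)$.

\begin{defn}
A \emph{degree cover} of $G$ is a cover with $|L(v)|\geq\deg_G(v)$ for every $v$. We call $G$
\emph{DP-degree-colorable} if it has an $(L,H)$-coloring for every degree cover $(L,H)$.
\end{defn}

For brevity, a degree cover with no coloring is called \emph{bad}, and so is a multigraph that
has such a cover. Hence ``bad'' means ``not DP-degree-colorable.'' Deleting surplus colors, we
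may always take a bad cover to satisfy $|L(v)|=\deg_G(v)$ for every $v$.

\begin{lemma}\label{lemma:examples}
For every $k\geq 1$, the multigraphs $K_n^k$ $(n\geq 1)$ and $C_n^k$ $(n\geq 3)$ are bad.
\end{lemma}
\begin{proof}
Put $m\coloneqq n-1$ for $K_n^k$ and $m\coloneqq 2$ for $C_n^k$, so that all degrees equal $mk$.
Let each list be a clique consisting of $k$ colors of each of $m$ \emph{types}.

For $K_n^k$, join colors of equal type in different lists. A coloring would need $n$ distinct
types, and there are only $n-1$. For $C_n^k$, join colors of equal type across one edge $ab$ of
$C_n$, and colors of different types across each of its other edges. In a coloring, the other
edges would force all types to agree, which $ab$ forbids.

In both cases the edges between the lists of two adjacent vertices form $m$ disjoint copies of
$K_{k,k}$. This is a union of $k$ matchings, so we have constructed a bad cover.
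\end{proof}

\begin{theo}[Bernshteyn--Kostochka--Pron~\cite{BKP}]\label{theo:main}
A connected multigraph fails to be DP-degree-colorable if and only if each of its blocks has the
form $K_n^k$ or $C_n^k$, where $n$ and $k$ may depend on the block.
\end{theo}

\section{Proof of Theorem~\ref{theo:main}}

Let $(L,H)$ be a degree cover of $G$. A \emph{partial coloring} is an independent set $I$ of
$H$. Let $U(I)$ be the set of \emph{uncolored} vertices, those whose lists miss $I$. For
$v\in U(I)$, the colors in $L_I(v)\coloneqq L(v)\setminus N_H(I)$ are \emph{available}. Each
colored vertex $w$ excludes at most $e_G(v,w)$ colors of $L(v)$, so
\begin{equation}\label{eq:avail}
|L_I(v)|\geq \deg_{G[U(I)]}(v)\qquad\text{for all } v\in U(I).
\end{equation}

The first two lemmas are the usual facts about greedy coloring.

\begin{lemma}\label{lemma:greedy}
If $G[U(I)]$ is connected and $\emptyset\neq X\subseteq U(I)$, then $I$ extends to a partial
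coloring whose set of uncolored vertices is $X$.
\end{lemma}
\begin{proof}
Color the vertices of $U(I)\setminus X$ in nonincreasing order of their distance from $X$ in
$G[U(I)]$. At its turn, each vertex has an uncolored neighbor, namely one closer to $X$. By
\eqref{eq:avail} it therefore has an available color.
\end{proof}

\begin{lemma}\label{lemma:induced}
Every induced submultigraph $G[X]$ of a connected bad multigraph $G$ is bad.
\end{lemma}
\begin{proof}
Take a bad cover $(L,H)$ of $G$. Lemma~\ref{lemma:greedy}, applied to the empty partial
coloring, gives $I$ with $U(I)=X$. By~\eqref{eq:avail}, the lists $L_I(v)$, $v\in X$, and the
subgraph of $H$ they induce form a degree cover of $G[X]$. Any coloring of this cover would
combine with $I$ into an $(L,H)$-coloring.
\end{proof}

\begin{lemma}\label{lemma:divide}
Every $2$-connected bad multigraph $G$ is regular, and its degree is divisible by $e_G(u,v)$
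whenever $u$ and $v$ are adjacent.
\end{lemma}
\begin{proof}
Take a bad cover $(L,H)$ with $|L(w)|=\deg_G(w)$ for all $w$. Fix adjacent vertices $u$ and $v$,
and put $t\coloneqq e_G(u,v)$. Let $J$ be the bipartite graph with parts $L(u)$ and $L(v)$ formed
by the edges of $H$ between them. Its maximum degree is at most $t$.

Let $x\in L(u)$. As $G-u$ is connected, Lemma~\ref{lemma:greedy} extends $\{x\}$ to a partial
coloring that leaves only $v$ uncolored. Now remove $x$. We get a partial coloring $I$ with
$U(I)=\{u,v\}$ and $x\in L_I(u)$. By~\eqref{eq:avail}, both $L_I(u)$ and $L_I(v)$ have at least
$t$ elements. Every color in $L_I(u)$ is adjacent to every color in $L_I(v)$, because a
nonadjacent pair would complete $I$ to an $(L,H)$-coloring. Since the degrees in $J$ are at most
$t$, these two sets form a component of $J$ isomorphic to $K_{t,t}$, and this component
contains~$x$.

The same holds for each $x\in L(v)$, by symmetry. So $J$ is a disjoint union of copies of
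$K_{t,t}$, and $\deg_G(u)=|L(u)|=|L(v)|=\deg_G(v)$ is a multiple of $t$. As $G$ is connected, it
is regular.
\end{proof}

The next lemma does not involve coloring.

\begin{lemma}\label{lemma:shape}
Let $G$ be a $2$-connected multigraph whose $2$-connected induced submultigraphs are all regular.
Then the underlying simple graph of $G$ is complete or a cycle.
\end{lemma}
\begin{proof}
If $G$ has a triangle, let $S$ be a maximal clique containing it. Otherwise, let $S$ be the
vertex set of a shortest cycle, which is chordless. In either case $G[S]$ is $2$-connected, and
no vertex outside $S$ is adjacent to all of $S$. It suffices to show that $S=V(G)$, so suppose
not.

An \emph{ear} is a path $ap_1\ldots p_mb$ with $m\geq 1$, distinct ends $a,b\in S$, and all
$p_i\notin S$. Ears exist: take an edge $ap_1$ leaving $S$ and continue along a shortest path
from $p_1$ to $S\setminus\{a\}$ in $G-a$. Choose an ear with $m$ as small as possible.

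Adding an ear preserves $2$-connectedness, so both $G[S]$ and $G[S\cup\{p_1,\ldots,p_m\}]$ are
regular. The degree of $a$ is larger in the second than in the first, and hence so is the degree
of every vertex of $S$. In other words,
\begin{equation}\label{eq:all}
\text{every vertex of $S$ has a neighbor in $\{p_1,\ldots,p_m\}$.}
\end{equation}
Take $c\in S\setminus\{a,b\}$ and a neighbor $p_i$ of $c$. Then $ap_1\ldots p_ic$ and
$cp_i\ldots p_mb$ are ears. By minimality, the first gives $i=m$ and the second gives $i=1$.
Thus $m=1$, and~\eqref{eq:all} says that $p_1$ is adjacent to all of $S$; a contradiction.
\end{proof}

For the easy direction of the theorem, we glue bad covers together.

\begin{lemma}\label{lemma:glue}
A connected multigraph $G$ whose blocks are all bad is itself bad.
\end{lemma}
\begin{proof}
Take vertex-disjoint bad covers $(L_B,H_B)$ of the blocks $B$. Let $L(v)$ be the union of the
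lists $L_B(v)$ over the blocks containing $v$. Form $H$ from the union of the graphs $H_B$ by
making each $L(v)$ a clique. Every edge of $G$ lies in exactly one block, so $(L,H)$ is a degree
cover of $G$. An independent set of $H$ has at most $|V(B)|-1$ elements in each $H_B$, so its
size is at most
\[
\sum_B\bigl(|V(B)|-1\bigr)=|V(G)|-1.
\]
(The equality holds because spanning trees of the blocks together form a spanning tree of $G$.)
Hence $(L,H)$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The ``if'' part follows from Lemmas~\ref{lemma:examples} and~\ref{lemma:glue}.

Conversely, let $B$ be a block of a connected bad multigraph $G$. If $B$ has at most two
vertices, then it is $K_1$ or $K_2^k$, so assume that $B$ is $2$-connected. By
Lemma~\ref{lemma:induced}, the conclusion of Lemma~\ref{lemma:divide} holds for every
$2$-connected induced submultigraph of $B$. Lemma~\ref{lemma:shape} therefore shows that the
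underlying simple graph of $B$ is complete or a cycle.

It remains to compare multiplicities. Let $u$ and $w$ be distinct neighbors of a vertex $v$ in
$B$, and put $r\coloneqq e_B(u,v)$ and $s\coloneqq e_B(v,w)$. Let $F\coloneqq B[\{u,v,w\}]$ in
the complete case and $F\coloneqq B$ in the cycle case. Then $F$ is $2$-connected and
$\deg_F(v)=r+s$. By Lemma~\ref{lemma:divide}, both $r$ and $s$ divide $r+s$, so $r=s$. Since $B$
is connected, all its edges have the same multiplicity $k$, and $B$ is $K_n^k$ or $C_n^k$.
\end{proof}

\end{document}
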